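\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uF}{\underline{F}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oF}{\overline{F}}

\title{A short proof of mosquito elimination by the rolling carpet strategy in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mosquito population can be suppressed by releasing sterile males. Almeida, L\'eculier, Nguyen and Vauchelet proved, for a reaction-diffusion model in the plane, that releases along an expanding annulus force a wave of extinction with any prescribed speed. We give a short, self-contained proof of their theorem, covering the monostable and bistable cases together. The super-solution is a hyperbolic cosine, and the sub-solution comes from one scalar differential equation. The proof also allows annuli of any width and a weaker condition on the Allee effect.
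\end{abstract}
\textbf{Keywords:} Sterile insect technique, reaction-diffusion system, comparison principle.\\
\textbf{AMS Subject Classification:} 35K57, 92D25, 35B40.

\section{Introduction}

The sterile insect technique fights the mosquitoes that transmit dengue and other diseases by flooding their habitat with males that leave no offspring. A large territory cannot be treated all at once. In the \emph{rolling carpet} strategy, one clears a small area first and then pushes the release zone outwards.

We study the spatial version of the model of \cite{STR} considered in \cite{ALNV}. The unknowns, functions of $t\ge0$ and $x\in\RR^2$, are the densities of the aquatic phase $E$, of wild males $M$, of fertilized females $F$ and of sterile males $M_s$. With the diffusion coefficient scaled to $1$, they satisfy
\begin{subequations}\label{syst}
\begin{align}
&\partial_t E=bF\Big(1-\frac EK\Big)-aE,\label{syst:E}\\
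&\partial_t M-\Delta M+\mu_M M=\mu_M\,kE,\label{syst:M}\\
&\partial_t F-\Delta F+\mu_F F=\mu_F\,nE\,P(M,M_s),\label{syst:F}\\
&\partial_t M_s-\Delta M_s+\mu_sM_s=\Lambda,\label{syst:Ms}
\end{align}
\end{subequations}
where we have abbreviated
\[
a=\mu_E+\nu_E,\qquad k=\frac{(1-\rho)\nu_E}{\mu_M},\qquad n=\frac{\rho\nu_E}{\mu_F},\qquad
P(M,M_s)=\frac{M\,\Gamma(M+\gamma_sM_s)}{M+\gamma_sM_s},
\]
with $P(0,0)=0$. All coefficients are positive constants: $b$ is the oviposition rate, $K$ the carrying capacity, $\nu_E$ the emergence rate, $\rho<1$ the sex ratio, $\gamma_s$ the competitiveness of sterile males, and the $\mu$'s are death rates. The function $\Lambda(t,x)$ describes the releases. Finally,
\[
\Gamma(y)=1\quad\text{(monostable case)}\qquad\text{or}\qquad\Gamma(y)=1-e^{-\gamma y}\quad\text{(bistable case)},
\]
the second choice expressing an Allee effect.

On the line, the strategy was justified in \cite{ALV} when the wild population obeys a scalar bistable equation, and in \cite{LN} for the monostable system. The result in the plane, for both choices of $\Gamma$, is due to Almeida, L\'eculier, Nguyen and Vauchelet \cite[Theorem 1]{ALNV}. Their proof, the only one we know, glues a super-solution over four regions moving at two different speeds. It derives a sub-solution from a monotone solution of a non-autonomous elliptic system, which is itself built from further barriers. Our purpose is to prove the same theorem without either construction. No result of \cite{ALNV} is used in the argument.

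Section \ref{sec:main} states the theorem, explains the method and its sources, and proves the comparison principle. The sub-solution is built in Section \ref{sec:sub} and the super-solution in Section \ref{sec:super}. Section \ref{sec:final} completes the proof. An elementary lemma on the equilibria is checked in the Appendix.

\section{Main results}\label{sec:main}

Let $G_s(y)=(4\pi s)^{-1}e^{-|y|^2/4s}$. We understand an equation $\partial_tu-\Delta u+\mu u=g$ through Duhamel's formula
\begin{equation}\label{duhamel}
u(t)=e^{-\mu t}\,G_t*u(0)+\int_0^te^{-\mu s}\,G_s*g(t-s)\,ds,
\end{equation}
and \eqref{syst:E} as an ordinary differential equation for each $x$. As in \cite{ALNV}, solutions take their values in the invariant set $[0,K]\times\RR_+^3$, and we refer to \cite{ADY} for the Cauchy problem. Our proof applies to any such solution. By \eqref{duhamel}, a solution with bounded initial data is bounded on $\RR_+\times\RR^2$. We write $U=(E,M,F)$.

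\subsection{Presentation of the result: equilibria without sterile males}

Set
\[
\mathcal N=\frac{nb}{a},\qquad h(u)=\frac{bu}{a+bu/K},\qquad \Phi(u)=n\,h(u)\,\Gamma(kh(u)).
\]
The function $h$ increases from $0$ to $K$ on $\RR_+$, and \eqref{syst:E} can be written
\begin{equation}\label{relax}
\partial_tE=(a+bF/K)\,(h(F)-E).
\end{equation}
When $M_s=0$, the constant equilibria are therefore the triples $(h(u),kh(u),u)$ with $\Phi(u)=u$. The largest one is denoted $U^*=(E^*,M^*,F^*)$.

The hypotheses of \cite{ALNV} are $\mathcal N>1$ and, in the bistable case, $\gamma>\gamma_0$. The threshold $\gamma_0$ is defined there by
\begin{equation}\label{gamma0}
\int_0^{F^*}\Big(nh(u)\big(1-e^{-\gamma_0\phi(u)}\big)-u\Big)du=0,\qquad
\phi(u)=\frac k2h(u)\Big(1-\big(1-\tfrac u{F^*}\big)^{2\sqrt{\mu_M/\mu_F}}\Big).
\end{equation}
We shall only use the following consequence:
\begin{equation}\label{H}\tag{H}
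\int_0^X\Big(nh(u)\,\Gamma\big(\tfrac k2h(u)\big)-u\Big)du>0\quad\text{for some }X>0.
\end{equation}
In the monostable case, \eqref{H} holds for small $X$ because $nh'(0)=\mathcal N>1$. In the bistable case it holds with $X$ equal to the upper limit of the integral in \eqref{gamma0}, because $\gamma\frac k2h>\gamma_0\phi$ on $(0,X)$.

\begin{lemma}\label{lem:stat}
Under \eqref{H}, $\Phi$ has a largest fixed point $F^*>0$, and $\Phi(u)<u$ for $u>F^*$. If $\Phi(\ell)>\ell$ for some $\ell>0$, then $\ell<F^*$ and $\Phi(u)>u$ for all $u\in[\ell,F^*)$.
\end{lemma}

\subsection{Presentation of the result: moving releases}

Given $c>0$ and $0<R_1<R_2$, we use throughout the moving coordinate
\[
\xi=\xi(t,x)=|x|-R_1-ct .
\]
With $L=R_2-R_1$ and $\bar\Lambda,\eta>0$, the release function is
\begin{equation}\label{Lambda}
\Lambda=\bar\Lambda\,\HH(\xi),\qquad
\HH(\xi)=\begin{cases}
\mathbf 1_{\{0\le\xi\le L\}}&\text{in the bistable case},\\
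\mathbf 1_{\{0\le\xi\le L\}}+e^{\eta\xi}\,\mathbf 1_{\{\xi<0\}}&\text{in the monostable case}.
\end{cases}
\end{equation}
The initial data are bounded and nonnegative. They describe a central disc that has already been treated, and an undisturbed population far away:
\begin{subequations}\label{init}
\begin{align}
&F^0\le F^*,\quad E^0\le\min\{K,C_0F^0\},\quad M^0\le C_0F^0&&\text{on }\RR^2,\label{init1}\\
&F^0\le u_0F^*,\quad M_s^0\ge\Lambda_*/\mu_s&&\text{for }|x|\le R_0^0,\label{init2}\\
&(E^0,M^0,F^0,M_s^0)=(E^*,M^*,F^*,0)&&\text{for }|x|>R_0^1.\label{init3}
\end{align}
\end{subequations}
Here $C_0>0$, $u_0\in(0,1)$, $0<R_0^0<R_0^1$, and $\Lambda_*$ is the constant of the theorem.

\begin{theorem}\label{thm}
Suppose that $\mathcal N>1$, with $\gamma>\gamma_0$ in the bistable case, or more generally that \eqref{H} holds. Let $c>0$ and $\bar L>0$. There are constants $\Lambda_*,\lambda,C>0$, depending only on $c$, $\bar L$ and the coefficients of the model, with the following property. Let $\Lambda$ be given by \eqref{Lambda} with
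\[
\bar\Lambda\ge\Lambda_*,\qquad R_2-R_1\ge\bar L,\qquad0<\eta\le\lambda,
\]
and let the initial data satisfy \eqref{init} with $u_0$ small enough and $R_0^0$ large enough. Then the solution of \eqref{syst} satisfies
\begin{align}
&\|U(t,x)\|\le Ce^{\lambda\xi(t,x)}\quad\text{on }\RR_+\times\RR^2,\label{behind}\\
&\lim_{T\to+\infty}\ \sup_{\Omega_T}\|U-U^*\|=0,\quad\text{where }\Omega_T=\{(t,x):t\ge T,\ \xi(t,x)\ge T\}.\label{ahead}
\end{align}
In particular,
\begin{align*}
(i)\quad&\lim_{t\to+\infty}\ \sup_{|x|<\underline ct}\|U(t,x)\|=0&&\text{for every }\underline c\in(0,c),\\
(ii)\quad&\lim_{t\to+\infty}\ \sup_{|x|>\overline ct}\|U(t,x)-U^*\|=0&&\text{for every }\overline c>c.
\end{align*}
\end{theorem}

The requirements on $u_0$ and $R_0^0$, which involve $R_1$ and $C_0$, are written out in \eqref{prepared}. Theorem \ref{thm} contains \cite[Theorem 1]{ALNV}, where $\bar L$ has to be large and $(ii)$ is stated with an infimum in place of the supremum. That any width suffices was known for the one-dimensional model of \cite{ALV}.

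\subsection{Idea of the proof}

Since \eqref{syst:Ms} is decoupled, we regard $M_s$ as a given coefficient in \eqref{syst:E}--\eqref{syst:F}. A \emph{sub-solution} is a triple with values in $[0,K]\times\RR_+^2$ which satisfies these three equations with $\le$ in place of $=$. For \eqref{syst:E}, the first component is Lipschitz in $t$ and the inequality holds for every $x$ and almost every $t$. For the other two equations we mean the inequality in \eqref{duhamel}. For continuous functions of at most exponential growth, this follows from the differential inequality in the sense of distributions, by the maximum principle for the heat equation. \emph{Super-solutions} are defined with $\ge$.

The function $\Gamma\le1$ is nondecreasing and $\Gamma(y)/y$ is strictly decreasing. Hence $P$ is nondecreasing in $M$, the quotient $P/M$ is strictly decreasing in both variables for $M>0$, and
\begin{equation}\label{P}
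0\le P(M,M_s)\le\Gamma(M)\le1,\qquad P(M,M_s)\le\frac M{\gamma_sM_s}\quad\text{if }M_s>0.
\end{equation}
The next lemma is of a classical type. We prove it because $P$ is not Lipschitz at the origin in the monostable case.

\begin{lemma}[Comparison principle]\label{lem:comp}
Let $U_1$ be a bounded sub-solution and $U_2$ a super-solution, with $U_1(0)\le U_2(0)$ componentwise. Suppose that $E_i\le\theta M_i$ everywhere, for some constant $\theta$ and one index $i\in\{1,2\}$. Then $U_1\le U_2$.
\end{lemma}

\begin{proof}
Let $d(t)$ be the supremum over $[0,t]\times\RR^2$ of the positive parts of the components of $U_1-U_2$. It is bounded, since $U_2\ge0$. Write $P_i=P(M_i,M_s)$. If $M_1\le M_2$ then $P_1\le P_2$. Otherwise $P_2\ge P_1M_2/M_1$, so that $P_1-P_2\le d/M_1$, while $\min\{E_1,E_2\}\le\theta M_1$. In both cases
\[
E_1P_1-E_2P_2\le(E_1-E_2)^++\min\{E_1,E_2\}\,(P_1-P_2)^+\le(1+\theta)\,d .
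\]
Moreover,
\[
\partial_t(E_1-E_2)+(a+bF_1/K)(E_1-E_2)\le b(1-E_2/K)(F_1-F_2)\le b\,d .
\]
Integrating this inequality, and using \eqref{duhamel} for the other two components, we get $d(t)\le C'\int_0^td(s)\,ds$ for some constant $C'$. By Gronwall's lemma, $d=0$.
\end{proof}

Three observations make the proof short.
\begin{enumerate}
\item If the aquatic density increases with $|x|$ and decreases in time, then half of the mass of the heat kernel centered at $x$ sees values at least as large as the one at $x$. This gives $\uM\ge\frac k2\uE$ and reduces the sub-solution to an autonomous scalar equation.
\item The sub-solution need not tend to $U^*$. It only has to keep $F$ above a level $\ell$ with $\Phi(\ell)>\ell$. Fatou's lemma then identifies the limit.
\item The function $e^{-\lambda ct}\cosh(\lambda|x|)$ is smooth at the origin and comparable to $e^{\lambda(|x|-ct)}$ everywhere. Where it is large, it is a super-solution for $F$ simply because $E\le K$. One formula thus serves in the whole plane.
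\end{enumerate}

Several ingredients are borrowed. From \cite{ALNV} we keep the comparison scheme, the choice $\uE=h(\uF)$, the control of $E$ and $M$ by multiples of $\oF$, and the use of a scalar profile obtained from an energy integral, a classical device (see \cite{AW}). The first observation is a parabolic counterpart of the one-dimensional estimate \cite[Lemma 5]{ALNV}. Our two bounds on $M_s$ play the roles of \cite[Lemmas 7 and 14]{ALNV}. An exponential super-solution matched to the tail of the releases appears on the line in \cite{LN}. The argument with upper and lower limits is the fluctuation method from the theory of spreading speeds \cite{Thieme,TZ}.

\section{Construction of a sub-solution}\label{sec:sub}

This section uses only \eqref{H}, \eqref{Lambda} and \eqref{init3}.

\subsection{A scalar profile}

By \eqref{H} and dominated convergence, we may fix $\varepsilon>0$ so small that the functions
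\[
q(u)=\mu_F\Big(nh(u)\,P\big(\tfrac k2h(u),\varepsilon\big)-u\Big),\qquad Q(u)=\int_0^uq(v)\,dv
\]
satisfy $Q(X)>0$. They are smooth on $\RR_+$, and $Q(+\infty)=-\infty$. Let $\ell>0$ be the first point at which $Q$ attains its maximum over $\RR_+$. Then $q(\ell)=0$, so
\begin{equation}\label{ell}
\ell=nh(\ell)\,P\big(\tfrac k2h(\ell),\varepsilon\big)<nh(\ell)\,\Gamma\big(\tfrac k2h(\ell)\big)\le\Phi(\ell).
\end{equation}
In particular $\ell<F^*$, by Lemma \ref{lem:stat}.

On $[0,\ell)$ we have $0<Q(\ell)-Q(u)=O((\ell-u)^2)$. Hence
\[
v\longmapsto\int_0^v\frac{du}{\sqrt{2(Q(\ell)-Q(u))}}
\]
is an increasing bijection from $[0,\ell)$ onto $\RR_+$. Its inverse $f$ satisfies $\frac12(f')^2+Q(f)=Q(\ell)$, and therefore
\[
-f''=q(f)\ \text{ and }\ f'>0\ \text{ on }(0,+\infty),\qquad f(0)=0,\qquad f(+\infty)=\ell .
\]
We extend $f$ by $0$ on $(-\infty,0)$. Since $q(0)=0$ and $f'$ jumps upwards at $0$, we have $-f''\le q(f)$ on $\RR$ in the sense of distributions.

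\subsection{From the profile to the system}

\begin{lemma}\label{lem:Msup}
There is a constant $C_s$ such that $M_s\le C_se^{-\sqrt{\mu_s}\,\xi}$ on $\RR_+\times\RR^2$.
\end{lemma}

\begin{proof}
For a unit vector $\omega$, the function $v=C_se^{-\sqrt{\mu_s}(x\cdot\omega-R_1-ct)}$ satisfies $\partial_tv-\Delta v+\mu_sv=c\sqrt{\mu_s}\,v$. The functions $\Lambda$ and $M_s^0$ are bounded, and vanish for $|x|>R_2+ct$ and $|x|>R_0^1$ respectively. So for $C_s$ large, independently of $\omega$, we have $c\sqrt{\mu_s}\,v\ge\Lambda$ and $v(0)\ge M_s^0$. Thus $M_s\le v$, and we minimize over $\omega$.
\end{proof}

Fix $R\ge R_0^1$ so large that $M_s\le\varepsilon$ wherever $\xi\ge R$.

\begin{proposition}\label{prop:sub}
We have $F\ge f(\xi-R)$ on $\RR_+\times\RR^2$.
\end{proposition}

\begin{proof}
Let $\uF=f(\xi-R)$ and $\uE=h(\uF)$, and define $\uM$ by the linear problem
\[
\partial_t\uM-\Delta\uM+\mu_M\uM=\mu_Mk\uE,\qquad\uM(0)=k\uE(0).
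\]
If $0<s\le t$ and $|y|\ge|x|$, then $\uE(t-s,y)\ge\uE(t,x)$. The set $\{y:|y|\ge|x|\}$ contains a half-plane whose boundary passes through $x$. Hence $(G_s*\uE(t-s))(x)\ge\frac12\uE(t,x)$, and \eqref{duhamel} gives
\begin{equation}\label{half}
\uM(t,x)\ge\frac k2\,\uE(t,x)\Big(e^{-\mu_Mt}+\int_0^t\mu_Me^{-\mu_Ms}\,ds\Big)=\frac k2\,\uE(t,x).
\end{equation}

We check that the bounded triple $(\uE,\uM,\uF)$ is a sub-solution. For \eqref{syst:E}, we have $\partial_t\uE\le0$, while the right-hand side vanishes by \eqref{relax}. Equation \eqref{syst:M} holds by definition. For \eqref{syst:F}, note that $\uF$ vanishes near $x=0$ and that $M_s\le\varepsilon$ wherever $\uE>0$. With $f'$ and $f''$ evaluated at $\xi-R$, \eqref{half} and the monotonicity of $P$ yield
\[
\partial_t\uF-\Delta\uF=-f''-\Big(c+\frac1{|x|}\Big)f'\le q(\uF)\le\mu_F\big(n\uE\,P(\uM,M_s)-\uF\big).
\]

At $t=0$ the triple vanishes for $|x|\le R_0^1$, and it is everywhere at most $(h(\ell),kh(\ell),\ell)\le U^*$. By \eqref{init3} it lies below the initial data. Lemma \ref{lem:comp} applies with $\theta=2/k$, by \eqref{half}.
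\end{proof}

\section{Construction of a super-solution}\label{sec:super}

\subsection{A lower bound for the sterile males}

\begin{lemma}\label{lem:Mslow}
For every $Z>0$ there is $\kappa=\kappa(Z,c,\bar L,\mu_s)>0$ with the following property. If $\bar\Lambda\ge\Lambda_*>0$, $L\ge\bar L$, and \eqref{init2} holds with $R_0^0\ge R_1+Z+c+1$, then
\[
M_s\ge\kappa\Lambda_*\,\HH(\min\{\xi,0\})\qquad\text{wherever }\xi\le Z .
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$ with $\xi(t,x)\le Z$. If $t\le1$, then $M_s^0\ge\Lambda_*/\mu_s$ on the unit disc centered at $x$. Since $\int_{|y|<1}G_t\ge1-e^{-1/4}$, the first term of \eqref{duhamel} gives $M_s(t,x)\ge e^{-\mu_s}(1-e^{-1/4})\Lambda_*/\mu_s$. This suffices, because $\HH\le1$.

If $t>1$, we use the second term. For $s\in[\frac12,1]$, let $r=\min\{|x|,R_1+c(t-s)\}$. On the annulus $r\le|y|\le r+\bar L$ we have
\[
\min\{\xi(t,x),0\}\le\xi(t-s,y)\le\bar L .
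\]
As $\HH$ is nondecreasing on $(-\infty,L]$, it follows that $\Lambda(t-s,y)\ge\Lambda_*\HH(\min\{\xi(t,x),0\})$ there. Since $0\le|x|-r\le Z+c$, this annulus contains a disc of diameter $\bar L$ all of whose points are within distance $Z+c+\bar L$ of $x$. Integrating over this disc and over $s\in[\frac12,1]$, we find
\[
M_s(t,x)\ge\frac{e^{-\mu_s}}2\cdot\frac{\pi\bar L^2}4\cdot\frac{e^{-(Z+c+\bar L)^2/2}}{4\pi}\,\Lambda_*\HH(\min\{\xi(t,x),0\}).\qedhere
\]
\end{proof}

\subsection{An explicit super-solution}

We now fix the constants of Theorem \ref{thm}. Choose $\lambda>0$, and define $A$, $B$, $p$, so that
\[
c\lambda+2\lambda^2\le\frac12\min\{a,\mu_M,\mu_F\},\qquad A=\frac{2b}a,\qquad B=2kA,\qquad p=\frac1{2nA}.
\]
Let $\delta=p/(\gamma B)$ in the bistable case and $\delta=1$ in the monostable case. Choose $Z>0$ with $\delta e^{\lambda Z}\ge4nK$, take $\kappa$ from Lemma \ref{lem:Mslow}, and set
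\[
\Lambda_*=\frac{B\delta e^{\lambda Z}}{\gamma_s\kappa p}.
\]
Finally, with $C_1=\max\{1,C_0/A,C_0/B\}$, we require $u_0$ to be so small and $R_0^0$ so large that
\begin{equation}\label{prepared}
C_1F^*u_0\le\delta e^{-\lambda R_1},\qquad C_1F^*\le\frac\delta2e^{\lambda(R_0^0-R_1)},\qquad R_0^0\ge R_1+Z+c+1 .
\end{equation}

\begin{proposition}\label{prop:super}
Under the hypotheses of Theorem \ref{thm}, with these choices,
\[
U\le(\oE,\oM,\oF):=(\min\{K,Aw\},\,Bw,\,w),\qquad\text{where }\ w(t,x)=\delta e^{-\lambda(R_1+ct)}\cosh(\lambda|x|).
\]
\end{proposition}

\begin{proof}
The function $w$ is smooth, and
\begin{equation}\label{wsize}
\tfrac\delta2e^{\lambda\xi}\le w\le\delta e^{\lambda\xi}.
\end{equation}
We have $\partial_tw=-c\lambda w$, and $\Delta w\le2\lambda^2w$ because $\sinh z\le z\cosh z$ for $z\ge0$. By the choice of $\lambda$,
\begin{equation}\label{weq}
\partial_tw+aw\ge\frac a2w,\qquad\partial_tw-\Delta w+\mu w\ge\frac\mu2w\quad\text{for }\mu\in\{\mu_M,\mu_F\}.
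\end{equation}

\noindent\textit{Equation on $E$.} Where $Aw<K$, \eqref{weq} gives $\partial_t\oE+a\oE\ge bw\ge b\oF(1-\oE/K)$. Where $Aw>K$, the required inequality is $aK\ge0$. For each $x$, the equality $Aw=K$ occurs for at most one $t$.

\medskip\noindent\textit{Equation on $M$.} By \eqref{weq}, $\partial_t\oM-\Delta\oM+\mu_M\oM\ge\mu_MkAw\ge\mu_Mk\oE$.

\medskip\noindent\textit{Equation on $F$.} By \eqref{weq}, it is enough to have $n\oE\,P(Bw,M_s)\le w/2$. Since $\oE=\min\{K,Aw\}$, this holds as soon as
\[
w\ge2nK\qquad\text{or}\qquad P(Bw,M_s)\le p .
\]
One of these two conditions is met at every point.
\begin{itemize}
\item If $\xi\ge Z$, then $w\ge2nK$ by \eqref{wsize}.
\item If $\xi<0$ in the bistable case, then $P(Bw,M_s)\le\Gamma(Bw)\le\gamma B\delta=p$.
\item Otherwise, either $0\le\xi<Z$, or $\xi<0$ in the monostable case. As $\eta\le\lambda$, in both situations $\HH(\min\{\xi,0\})\ge e^{\lambda(\xi-Z)}$. Then \eqref{P}, \eqref{wsize} and Lemma \ref{lem:Mslow} give
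\[
P(Bw,M_s)\le\frac{Bw}{\gamma_sM_s}\le\frac{B\delta e^{\lambda\xi}}{\gamma_s\kappa\Lambda_*e^{\lambda(\xi-Z)}}=p .
\]
\end{itemize}

\noindent\textit{Initial data.} We have $w(0,x)\ge\delta e^{-\lambda R_1}$ everywhere, and $w(0,x)\ge\frac\delta2e^{\lambda(R_0^0-R_1)}$ for $|x|>R_0^0$. So \eqref{init} and \eqref{prepared} give $C_1F^0\le w(0)$. By \eqref{init1} and the definition of $C_1$, all three components are ordered at $t=0$.

\medskip
Since $\oE\le\oM/(2k)$, Lemma \ref{lem:comp} applies and ends the proof.
\end{proof}

\section{Conclusion of the proof}\label{sec:final}

\subsection{Extinction behind the releases}

Proposition \ref{prop:super} and \eqref{wsize} give \eqref{behind}. For $|x|<\underline ct$ we have $\xi\le-(c-\underline c)t$, so $(i)$ holds, with an exponential rate.

\subsection{Convergence ahead of the releases}

For a bounded function $u$ on $\RR_+\times\RR^2$, put
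\[
u_-=\lim_{T\to+\infty}\ \inf_{\Omega_T}u,\qquad u_+=\lim_{T\to+\infty}\ \sup_{\Omega_T}u .
\]
Proposition \ref{prop:sub} gives $F_-\ge\ell$, and Lemma \ref{lem:Msup} gives $(M_s)_\pm=0$. We now pass to these limits in each equation.

\medskip\noindent\textit{Equation on $E$.} If $(t,x)\in\Omega_{2T}$, then $(t-s,x)\in\Omega_T$ for $0\le s\le T$. Integrating \eqref{relax} over $[t-T,t]$, and recalling that $E$ and $h(F)$ lie in $[0,K]$, we obtain
\[
\inf_{\Omega_T}h(F)-Ke^{-aT}\le E(t,x)\le\sup_{\Omega_T}h(F)+Ke^{-aT}.
\]
Therefore
\begin{equation}\label{limE}
h(F_-)\le E_-\le E_+\le h(F_+).
\end{equation}

\noindent\textit{Equations on $M$ and $F$.} If bounded functions $u$ and $g$ satisfy \eqref{duhamel} with $\mu>0$, then
\begin{equation}\label{fatou}
g_-\le\mu u_-\le\mu u_+\le g_+ .
\end{equation}
Indeed, take $(t_j,x_j)\in\Omega_j$ with $u(t_j,x_j)\to u_-$. For fixed $s>0$ and $y\in\RR^2$, the point $(t_j-s,x_j-y)$ lies in $\Omega_{j-s-|y|}$ for large $j$, so $\liminf_jg(t_j-s,x_j-y)\ge g_-$. The first term of \eqref{duhamel} tends to $0$. Fatou's lemma for the measure $e^{-\mu s}G_s(y)\,dy\,ds$, of mass $1/\mu$, then gives $u_-\ge g_-/\mu$. The last inequality follows by changing signs.

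Applied to \eqref{syst:M}, \eqref{fatou} reads
\begin{equation}\label{limM}
kE_-\le M_-\le M_+\le kE_+ .
\end{equation}
In particular $M_-\ge kh(\ell)>0$. Now $P$ is continuous on $\{M>0\}$, $P(M,0)=\Gamma(M)$ there, and $(M_s)_\pm=0$. So \eqref{fatou} applied to \eqref{syst:F} gives
\begin{equation}\label{limF}
nE_-\Gamma(M_-)\le F_-\le F_+\le nE_+\Gamma(M_+).
\end{equation}

\noindent\textit{Identification of the limit.} Combining \eqref{limE}, \eqref{limM} and \eqref{limF}, we get
\[
\Phi(F_-)\le F_-\qquad\text{and}\qquad F_+\le\Phi(F_+).
\]
By Lemma \ref{lem:stat}, the second inequality forces $F_+\le F^*$. Since $F_-\ge\ell$ and $\Phi(\ell)>\ell$ by \eqref{ell}, the first forces $F_-\ge F^*$. Hence $F_\pm=F^*$, and then $E_\pm=E^*$ and $M_\pm=M^*$ by \eqref{limE} and \eqref{limM}. This is \eqref{ahead}. Point $(ii)$ follows, because $\xi>(\overline c-c)t-R_1$ when $|x|>\overline ct$. Theorem \ref{thm} is proved. \qed

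\appendix
\section{Appendix: Steady states}

\begin{proof}[Proof of Lemma \ref{lem:stat}]
The integrand in \eqref{H} is at most $\Phi(u)-u$, so $\Phi(u)>u$ for some $u>0$. As $\Phi$ is continuous and bounded, it has a largest fixed point $F^*>0$, beyond which $\Phi(u)<u$. In particular $\Phi(\ell)>\ell$ implies $\ell<F^*$. In the increasing variable $z=h(u)\in(0,K)$ we have $az=bu(1-z/K)$, whence
\[
\ln\frac{\Phi(u)}u=\ln\mathcal N+\ln\Big(1-\frac zK\Big)+\ln\Gamma(kz).
\]
This is a concave function of $z$, positive at $h(\ell)$ and zero at $h(F^*)$. It is therefore positive on $[h(\ell),h(F^*))$.
\end{proof}

\end{document}
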